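\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\KG{{\rm KG}}
\def\My{{\rm M}}
\def\FF{{\mathcal F}}
\def\DD{{\mathcal D}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}

\begin{document}

\title[Kneser graphs of $(m+2)$-angulations]
{Kneser graphs of $(m+2)$-angulations and of generalized cluster complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kneser graph of a family of sets joins two members when they are disjoint.
For the triangulations of a convex $N$-gon, regarded as sets of diagonals,
Molnar, Pohoata, Zheng and Zhu have proved that its chromatic number is $N-2$.
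We solve the Fuss--Catalan version of this problem: the Kneser graph of the
dissections of a convex polygon into $n\ge2$ cells with $m+2$ sides has
chromatic number $m(n-1)+1$. The proof is combinatorial. Adding one cell to the
polygon makes room for $m$ consecutive steps of Mycielski's construction.

More generally, the Kneser graph of the facets of the generalized cluster
complex of an irreducible root system of rank $r$ has chromatic number at least
$mr+1$. This bound is attained in types $A$ and $B$ for all $m$, and in type
$D$ for $m=1$.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

A family of sets is intersecting if any two of its members meet. The least
number of intersecting families needed to cover a given family is the chromatic
number of its Kneser graph. For the $k$-subsets of an $N$-set, with $N\ge2k$,
this number is $N-2k+2$, by a theorem of Lov\'asz \cite{Lov}. Schrijver
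\cite{Sch} has shown that it does not change if one keeps only the subsets
having no two cyclically consecutive elements.

A triangulation of a convex $N$-gon is a set of diagonals, and the study of
intersecting families of triangulations was proposed by Kalai (see
\cite{Kal,OSSS}). It takes $N-2$ diagonals to meet every triangulation, and the
optimal sets have been classified by Keller and Stein \cite{KeSt}. The members
of an intersecting family need not have a diagonal in common, so that the
colouring problem is more delicate. It was solved in 2025 by Molnar, Pohoata,
Zheng and Zhu \cite{MPZZ}, who proved by a topological argument that the
chromatic number is also $N-2$.

Triangulations are the case $m=1$ of dissections into $(m+2)$-gons, which are
dual to $(m+1)$-ary trees and are counted by the Fuss--Catalan numbers. These
dissections are in turn the facets of the generalized cluster complex of type
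$A$, a complex defined by Fomin and Reading \cite{FR} for every finite root
system (see also \cite{Tza}). Kalai's question on the largest intersecting
families has been extended in \cite{OSSS} to a class of complexes containing all
of these. For the chromatic number with $m\ge2$, we know of no earlier result.
With $n$ cells, a simple colouring uses $m(n-1)+1$ colours, whereas cliques can
account for only about half of this number.

We prove that this colouring is optimal for all $m$ and $n$
(Theorem~\ref{th:main}). No topology is needed. We obtain the lower bound from a
homomorphism whose source is an iterated Mycielski graph \cite{Myc}. Such
homomorphisms have been used by Kaiser and Stehl\'\i k \cite{KaSt} for subgraphs
of Schrijver graphs. The difficulty here is that a Mycielski step gains one
colour, while each new cell has to gain $m$ of them. We therefore insert the new
cell in $m+1$ overlapping positions at once, and control all these insertions by
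a single folding of the large polygon onto the small one.

\bigskip
In Section~\ref{sec:crit}, we recall Mycielski's construction and give a
criterion for the chromatic number of a Kneser graph to exceed that of another
one by at least $m$.

In Section~\ref{sec:poly}, the criterion is applied to polygons. This yields the
chromatic number, the least number of diagonals meeting every dissection, and
some information on colourings with any number of colours.

Section~\ref{sec:cluster} deals with the other root systems. The same criterion,
applied to representations of quivers, gives the lower bound $mr+1$ in the simply
laced types of rank $r$, and a counting argument gives it in the remaining ones.
We then discuss its sharpness. In type $D$ with $m\ge2$, we determine the
chromatic number only up to an additive term $m$, and in the exceptional types
we have only lower bounds.

\section{Kneser graphs and Mycielski graphs}\label{sec:crit}

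\subsection{Definitions}

All graphs are finite and simple. We write $G\to H$ if there is a homomorphism
from $G$ to $H$, that is, a map on vertices which sends edges to edges. It need
not be injective. If $G\to H$, the chromatic numbers satisfy
$\chi(G)\le\chi(H)$.

Let $\FF$ be a finite family of nonempty sets. Its \emph{Kneser graph}
$\KG(\FF)$ has vertex set $\FF$, two sets being adjacent when they are disjoint.
A \emph{transversal} of $\FF$ is a set meeting every member of $\FF$. If $X$ is a
transversal, colouring each member by one of its elements in $X$ shows that
\begin{equation}\label{eq:transv}
\chi(\KG(\FF))\le |X|.
\end{equation}

\subsection{Mycielski's construction}

The graph $\My(G)$ is obtained from $G$ by adding, for each vertex $x$, a
\emph{twin} adjacent to the neighbours of $x$ in $G$, and then an \emph{apex}
adjacent to all the twins. One has \cite{Myc}
\begin{equation}\label{eq:myc}
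\chi(\My(G))=\chi(G)+1.
\end{equation}
For the lower bound, start from a proper colouring of $\My(G)$, and give to each
vertex of $G$ which has the colour of the apex the colour of its twin. This is a
proper colouring of $G$ which avoids the colour of the apex.

Note also that $G\to H$ implies $\My(G)\to\My(H)$. We denote the $m$th iterate of
$\My$ by $\My^m$.

\subsection{Several steps at once}

The graph $\My^m(G)$ contains $2^m$ copies of the vertex set of $G$. We first
reduce this number to $m+1$. Let $G^{[m]}$ be the graph whose vertices are the
pairs $(x,j)$, with $x\in G$ and $0\le j\le m$, together with $m$ further
vertices $f_1,\dots,f_m$. Its edges join
\begin{itemize}
\item $(x,j)$ and $(y,k)$, when $xy$ is an edge of $G$ and either $j\ne k$ or
$j=k=0$;
\item $f_v$ and $f_w$, when $v\ne w$;
\item $f_v$ and $(x,j)$, when $v\le j$.
\end{itemize}

\begin{lemma}\label{lem:iter}
For all $m\ge0$, one has $\My^m(G)\to G^{[m]}$.
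\end{lemma}

\Proof
Since $G^{[0]}=G$, it is enough to show that $\My(G^{[k]})\to G^{[k+1]}$. The map
\begin{equation}
\theta:\quad (x,0)\mapsto(x,0),\qquad (x,j)\mapsto(x,j+1)\ \ (j\ge1),\qquad
f_v\mapsto f_{v+1}
\end{equation}
is a homomorphism from $G^{[k]}$ to $G^{[k+1]}$. Extend it by sending the twin of
$(x,0)$ to $(x,1)$, the twin of any other vertex $z$ to $\theta(z)$, and the apex
to $f_1$.

The neighbours of $(x,0)$ in $G^{[k]}$ are the $(y,j)$ with $y$ adjacent to $x$.
Their images have second coordinate different from $1$, and so are adjacent to
$(x,1)$. The edges between the other twins and $G^{[k]}$ are preserved because
$\theta$ is a homomorphism. Finally, the image of a twin is either some $(x,j)$
with $j\ge1$ or some $f_v$ with $v\ge2$, and all these are adjacent to $f_1$.
\qed

\subsection{A criterion for families of sets}

Let $\FF$ and $\FF'$ be finite families of nonempty subsets of $V$ and of $V'$
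respectively. Suppose given distinct elements $e_0,\dots,e_m$ of $V'$, called
\emph{special}, and for each nonspecial $x\in V'$, a nonempty set $\sigma(x)$,
called its \emph{shadow}. We say that $T'\in\FF'$ is a \emph{lift} of $T\in\FF$
if $\sigma(x)\subseteq T$ for every nonspecial $x\in T'$.

\begin{theorem}\label{th:crit}
Assume that the following conditions hold.
\begin{itemize}
\item[(i)] For $0\le j\le m$, each $T\in\FF$ has a lift $\iota_j(T)$ whose only
special element is $e_j$.
\item[(ii)] There is an element $\varepsilon\in V$ such that each $T\in\FF$ not
containing $\varepsilon$ has a lift $\lambda(T)$ with no special element.
\item[(iii)] There are pairwise disjoint $F_1,\dots,F_m\in\FF'$ such that
$F_v\cap\iota_j(T)=\emptyset$ for all $T\in\FF$ and $1\le v\le j\le m$.
\end{itemize}
Then $\My^m(\KG(\FF))\to\KG(\FF')$. In particular,
\begin{equation}
\chi(\KG(\FF'))\ge\chi(\KG(\FF))+m.
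\end{equation}
\end{theorem}

\Proof
Define a map $\psi$ from $\KG(\FF)^{[m]}$ to $\KG(\FF')$ by $\psi(f_v)=F_v$ and
\begin{equation}
\psi(T,j)=
\begin{cases}
\lambda(T)&\text{if $j=0$ and $\varepsilon\notin T$,}\\
\iota_j(T)&\text{otherwise.}
\end{cases}
\end{equation}
The edges containing some $f_v$ are preserved, by (iii).

Let now $T,U\in\FF$ be disjoint. As shadows are nonempty, a lift of $T$ and a
lift of $U$ can only have special elements in common. The set $\psi(T,j)$ has no
special element other than $e_j$, so that it is disjoint from $\psi(U,k)$ for
$j\ne k$. Moreover, one of $T$ and $U$ does not contain $\varepsilon$. Hence one
of $\psi(T,0)$ and $\psi(U,0)$ has no special element, and these two sets are
disjoint as well.

Thus $\psi$ is a homomorphism, and we conclude by Lemma~\ref{lem:iter}
and~\eqref{eq:myc}.
\qed

\section{Kneser graphs of $(m+2)$-angulations}\label{sec:poly}

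\subsection{Definitions}

Let $m\ge1$, $n\ge2$ and $N=mn+2$. Let $P$ be a convex polygon with vertices
$0,1,\dots,N-1$ in cyclic order. An \emph{$(m+2)$-angulation} of $P$ is a set of
noncrossing diagonals cutting $P$ into cells with $m+2$ vertices each. It has $n$
cells and $n-1$ diagonals. The family of these sets is denoted by $\DD^{(m)}_n$.

An \emph{ear} is a diagonal $\{i,i+m+1\}$, the labels being read modulo $N$. It
cuts off the cell $\{i,i+1,\dots,i+m+1\}$.

For $n=2$, the dissections are the $m+1$ long diagonals of a $(2m+2)$-gon, so
that
\begin{equation}\label{eq:base}
\KG(\DD^{(m)}_2)=K_{m+1}.
\end{equation}

\subsection{A colouring}

The dual tree of a dissection has at least two leaves, and at most one of the
corresponding cells contains the side $\{N-1,0\}$. Therefore the ears
\begin{equation}\label{eq:ears}
\{i,i+m+1\},\qquad 0\le i\le N-m-2,
\end{equation}
form a transversal of $\DD_n^{(m)}$. By \eqref{eq:transv},
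\begin{equation}\label{eq:upper}
\chi(\KG(\DD^{(m)}_n))\le N-m-1=m(n-1)+1.
\end{equation}

For $n\ge3$, each dissection contains at least two of the $N$ ears. A clique has
then at most $N/2$ vertices, which is less than the bound \eqref{eq:upper}.

\subsection{Adding a cell}

We now check the conditions of Theorem~\ref{th:crit} for $\FF=\DD^{(m)}_n$ and
$\FF'=\DD^{(m)}_{n+1}$. The large polygon $P'$ has vertices $0,1,\dots,N+m-1$.

\subsubsection{Folding}

Define a map $\pi$ from the vertices of $P'$ to those of $P$ by
\begin{equation}
\pi(x)=
\begin{cases}
x&\text{if $x\le m$,}\\
x-m&\text{if $x>m$.}
\end{cases}
\end{equation}
Its successive values are those of $P$, with the block $1,\dots,m$ read twice.
The special elements will be the ears
\begin{equation}
e_j=\{j,j+m+1\},\qquad 0\le j\le m,
\end{equation}
of $P'$. The shadow of any other diagonal $\delta$ is the singleton
$\{\pi(\delta)\}$.

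Observe that $\pi(e_j)=\{j,j+1\}$ is a side of $P$. Hence, a diagonal of $P'$
which is sent by $\pi$ to a diagonal of $P$ is never special.

For $0\le j\le m$, let
\begin{equation}
\varphi_j(x)=
\begin{cases}
x&\text{if $x\le j$,}\\
x+m&\text{if $x>j$.}
\end{cases}
\end{equation}
This is an increasing map from the vertices of $P$ to those of $P'$, whose image
misses exactly $j+1,\dots,j+m$. All these maps are sections of the same folding:
\begin{equation}\label{eq:section}
\pi\circ\varphi_j={\rm id}\qquad(0\le j\le m).
\end{equation}

\subsubsection{Gluing an ear}

For $T\in\DD^{(m)}_n$, set
\begin{equation}
\iota_j(T)=\varphi_j(T)\cup\{e_j\}.
\end{equation}
The ear $e_j$ cuts $P'$ into one $(m+2)$-gon and the polygon $\varphi_j(P)$,
which is dissected by $\varphi_j(T)$. So $\iota_j(T)$ belongs to
$\DD^{(m)}_{n+1}$. By \eqref{eq:section}, it is a lift of $T$ whose only special
element is $e_j$. This is condition (i).

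\subsubsection{Opening a diagonal}

Let $\varepsilon$ be the ear $\{0,m+1\}$ of $P$. If no diagonal of $T$ has an
endpoint among $1,\dots,m$, the vertices $0,1,\dots,m+1$ lie in one cell. They
are then all the vertices of this cell, and $\varepsilon\in T$.

Thus, if $\varepsilon\notin T$, we can choose a diagonal $\{w,z\}\in T$ with
$1\le w\le m$. It cuts $P$ into two polygons $P_1$ and $P_2$, whose vertex sets
are the cyclic intervals $[z,w]$ and $[w,z]$. The maps $\varphi_w$ and
$\varphi_{w-1}$ differ only at $w$, which they send respectively to $w$ and to
$w+m$. Let $z'$ be their common value at $z$. Then $\varphi_w(P_1)$ and
$\varphi_{w-1}(P_2)$ are the polygons spanned by the cyclic intervals $[z',w]$
and $[w+m,z']$ of $P'$. What remains of $P'$ is the $(m+2)$-gon
\begin{equation}
\{w,w+1,\dots,w+m,z'\}.
\end{equation}

Let $\lambda(T)$ be the dissection made of this cell, of the images under
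$\varphi_w$ of the cells of $T$ in $P_1$, and of the images under $\varphi_{w-1}$
of the cells of $T$ in $P_2$. For $m=1$, this is the opening of an edge used by
Hurtado and Noy \cite{HN}.

Every diagonal of $\lambda(T)$ is the image of a diagonal of $T$ under
$\varphi_w$ or $\varphi_{w-1}$, the diagonal $\{w,z\}$ being used twice. By
\eqref{eq:section}, $\lambda(T)$ is a lift of $T$ with no special element. This
is condition (ii).

\subsubsection{Fans}

For $1\le v\le m$, let $F_v$ be the fan of $P'$ at the vertex $p=m+v$:
\begin{equation}
F_v=\bigl\{\{p,\ p+km+1\}\ :\ 1\le k\le n\bigr\},
\end{equation}
the labels being read modulo $N+m$. It belongs to $\DD^{(m)}_{n+1}$.

A diagonal common to $F_v$ and $F_w$, with $v\ne w$, would join $m+v$ and $m+w$.
This is impossible, since $|v-w|<m$ and a diagonal of an $(m+2)$-angulation
leaves at least $m$ vertices strictly on each side. So the fans are pairwise
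disjoint.

If $1\le v\le j\le m$, then $j+1\le m+v\le j+m$, and no diagonal of $\iota_j(T)$
ends at $m+v$. Hence $F_v\cap\iota_j(T)=\emptyset$. This is condition (iii).

\begin{example}{\rm
Take $m=n=2$, and write $xy$ for the diagonal $\{x,y\}$. Then $\varepsilon=03$,
the special diagonals of the octagon are $03$, $14$, $25$, and the three
quadrangulations of the hexagon have the following lifts:
\begin{equation}
\begin{array}{|c||c|c|c|c|}
\hline
T&\iota_0(T)&\iota_1(T)&\iota_2(T)&\lambda(T)\\
\hline
03&03,\,05&14,\,05&25,\,05&\\
14&03,\,36&14,\,16&25,\,16&16,\,36\\
25&03,\,47&14,\,47&25,\,27&27,\,47\\
\hline
\end{array}
\end{equation}
The fans are $F_1=\{03,36\}$ and $F_2=\{14,47\}$. We get a homomorphism from
$\My^2(K_3)$, so that five colours are needed, although there is no clique on
five vertices.
}
\end{example}

\subsection{The chromatic number}

By Theorem~\ref{th:crit}, we have
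$\My^m(\KG(\DD^{(m)}_n))\to\KG(\DD^{(m)}_{n+1})$ for all $n\ge2$. Starting from
\eqref{eq:base}, we obtain by induction
\begin{equation}\label{eq:hom}
\My^{m(n-2)}(K_{m+1})\to\KG(\DD^{(m)}_n).
\end{equation}
The graph on the left has chromatic number $m(n-1)+1$. Together with
\eqref{eq:upper}, this proves our main result.

\begin{theorem}\label{th:main}
For all $m\ge1$ and $n\ge2$, the Kneser graph of the $(m+2)$-angulations of a
convex $(mn+2)$-gon has chromatic number
\begin{equation}
\chi(\KG(\DD^{(m)}_n))=m(n-1)+1.
\end{equation}
\qed
\end{theorem}

For $m=1$, this is the theorem of \cite{MPZZ}. In view of \eqref{eq:transv}, the
transversal \eqref{eq:ears} is optimal.

\begin{corollary}
The least number of diagonals of a convex $(mn+2)$-gon meeting every
$(m+2)$-angulation is $m(n-1)+1$.
\qed
\end{corollary}

\subsection{Other colourings}

Let $t=m(n-1)+1$. Since $\My^{m-1}(K_2)\to K_{m+1}$, Equation~\eqref{eq:hom}
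shows that the Mycielski graph $\My^{t-2}(K_2)$ maps to $\KG(\DD^{(m)}_n)$.
Simonyi and Tardos \cite{ST} have proved that $\My^{t-2}(K_2)$ has the two
properties below. Pulling back colourings along the homomorphism transfers them
to our graphs.

\begin{corollary}
(i) In any proper colouring of $\KG(\DD^{(m)}_n)$ by integers, there is a
complete bipartite subgraph on $t$ vertices whose colours are distinct and, read
in increasing order, alternate between the two sides.\\
(ii) If $t$ is even, the circular chromatic number of $\KG(\DD^{(m)}_n)$ is equal
to $t$.
\qed
\end{corollary}

\section{Kneser graphs of generalized cluster complexes}\label{sec:cluster}

\subsection{Definitions}

Let $\Phi$ be an irreducible finite root system, not necessarily
crystallographic, of rank $r$ and Coxeter number $h$. Let $\Delta^m(\Phi)$ be its
generalized cluster complex. We shall use the following results of \cite{FR}.
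\begin{itemize}
\item $\Delta^m(\Phi)$ is a flag complex on $r(mh+2)/2$ vertices. Its facets have
$r$ elements, and a face with $r-1$ elements lies in exactly $m+1$ facets.
\item The negative simple roots form a facet $-\Pi$. There is an automorphism
$R_m$ of the complex, each orbit of which meets $-\Pi$. When the longest element
$w_0$ of the reflection group is $-1$, the order of $R_m$ is $(mh+2)/2$.
\end{itemize}

We denote by $\KG^m(\Phi)$ the Kneser graph of the family of facets, and by
$\chi_m(\Phi)$ its chromatic number. In type $A_r$, this family is
$\DD^{(m)}_{r+1}$, so that Theorem~\ref{th:main} reads
\begin{equation}
\chi_m(A_r)=mr+1.
\end{equation}

\subsection{The simply laced case}

\subsubsection{The quiver model}

Let $Q$ be any orientation of a simply laced Dynkin diagram. We consider
finite-dimensional representations of $Q$ over an algebraically closed field, and
denote by $P_u$ the indecomposable projective spanned by the paths starting at
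$u$. Recall that $\Hom(P_u,X)=X_u$, that $\Ext^d$ vanishes for $d\notin\{0,1\}$,
and that $\Ext^1(X,X)=0$ for $X$ indecomposable.

By the results of Thomas \cite{Tho} and Zhu \cite{Zhu}, combined with those of
Buan, Reiten and Thomas \cite{BRT}, $\Delta^m(\Phi)$ has the following
description. Its vertices are the shifted modules $X[i]$, with $X$ indecomposable
and $0\le i\le m-1$, together with the $P_u[m]$. Call a set $T$ of vertices
\emph{rigid} if
\begin{equation}\label{eq:rigid}
\Ext^{d}(X,Y)=0\quad\text{for all $X[i],Y[i']\in T$ and all $d>i'-i$}.
\end{equation}
A rigid set has at most $r$ elements, and the facets are the rigid sets with
exactly $r$ elements. Note that \eqref{eq:rigid} holds automatically for the
pairs with $i<i'$.

\subsubsection{Removing a leaf}

Assume that $r\ge2$. Let $s$ be a leaf of the diagram and let $t$ be its
neighbour. Orient all the edges towards $s$. The simple module $S$ at $s$ is then
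the projective $P_s$, and $(P_u)_s\ne0$ for all $u$.

Let $Q'$ be the quiver obtained by removing $s$, and let $\Phi'$ be the
corresponding irreducible root system. The restriction functor $\rho$ from $Q$ to
$Q'$ will play the part of the folding. It has two sections. For a representation
$M$ of $Q'$, let $M^-$ be its extension by $0$ at $s$, and let $M^+$ be its
extension by $M_t$ at $s$, the arrow $t\to s$ acting by the identity. Both
preserve indecomposability, and $M\mapsto M^+$ sends the projective $P'_u$ of
$Q'$ to $P_u$.

These sections are respectively right and left adjoint to $\rho$, and the three
functors are exact. Hence, for all $d$,
\begin{equation}\label{eq:adj}
\Ext^d(X,M^-)=\Ext^d(\rho X,M),\qquad
\Ext^d(M^+,Y)=\Ext^d(M,\rho Y).
\end{equation}

For a facet $T$ of $\Delta^m(\Phi')$ and $0\le j\le m$, set
\begin{equation}
T^{(j)}=\{M^-[i]: M[i]\in T,\ i<j\}\cup\{M^+[i]: M[i]\in T,\ i\ge j\}.
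\end{equation}
This is a set of $r-1$ vertices of $\Delta^m(\Phi)$, none of which is a shift of
$S$.

\begin{lemma}\label{lem:quiver}
(a) The set $T^{(j)}\cup\{S[j]\}$ is a facet.\\
(b) Assume that $j\ge1$, and that $T$ contains some $M[j-1]$ with $M_t\ne0$.
There is an indecomposable $Z\ne S$ such that $T^{(j)}\cup\{Z[j-1]\}$ is a facet,
and such that $L[j-1]\in T$ for every indecomposable summand $L$ of $\rho Z$.
\end{lemma}

\Proof
(a) The set has $r$ elements. Consider a pair $X[i],Y[i']$ in it. If $X$ has been
taken in the form $M^+$, or $Y$ in the form $M^-$, then \eqref{eq:rigid} follows
from \eqref{eq:adj}, from the rigidity of $T$, and from $\rho S=0$. In the
remaining cases, $i\le j\le i'$. Then either $i<i'$, and there is nothing to
check, or $i=i'=j$ and $X=S$ is projective.

(b) Let $A$ be the direct sum of the $L^-$ such that $L[j-1]\in T$. By
\eqref{eq:adj}, $\Ext^1(A,A)=0$. The exact sequence
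\begin{equation}
0\to S^{\dim M_t}\to M^+\to M^-\to0
\end{equation}
does not split, as $M^+$ is indecomposable. Hence $\Ext^1(A,S)\ne0$.

Following Bongartz \cite{Bon}, form the universal extension
\begin{equation}
0\to S\to E\to A^{a}\to0,\qquad a=\dim\Ext^1(A,S).
\end{equation}
The connecting map $\Hom(A,A^a)\to\Ext^1(A,S)$ is onto by construction, so that
$\Ext^1(A,E)=0$. Let $Z$ be an indecomposable summand of $E$ with $Z_s\ne0$. Then
$\Ext^1(A,Z)=0$, which implies $Z\ne S$. Moreover, $\rho Z$ is a summand of
$\rho E=\rho A^a$, which gives the last assertion.

Since $Z_s\ne0$, the vertex $Z[j-1]$ is not in $T^{(j)}$, and we have again $r$
elements. The pairs where $X$ is of the form $L^+$, or $Y$ of the form $L^-$, are
dealt with by \eqref{eq:adj} as above. For the other ones, $i\le j-1\le i'$. If
$i=i'$, then $Y=Z$, and $X$ is either $Z$ or a summand of $A$. In both cases,
$\Ext^1(X,Y)=0$.
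\qed

\subsubsection{Applying the criterion}

Let $\FF$ and $\FF'$ be the families of facets of $\Delta^m(\Phi')$ and of
$\Delta^m(\Phi)$ respectively. Take $e_j=S[j]$ as special elements. For $X\ne S$,
let the shadow of $X[i]$ be the set of the $L[i]$, where $L$ runs over the
indecomposable summands of $\rho X$. It is nonempty, since $\rho X\ne0$.
Condition (i) of Theorem~\ref{th:crit} is then Lemma~\ref{lem:quiver}(a), with
$\iota_j(T)=T^{(j)}\cup\{S[j]\}$.

For condition (ii), take $\varepsilon=P'_t[m]$. Suppose that $M_t=0$ for all
$M[i]\in T$ with $i<m$. For these $M$, all the groups $\Ext^d(P'_t,M)$ vanish,
and the other elements of $T$ are projectives shifted by $m$. So
$T\cup\{\varepsilon\}$ is rigid, which forces $\varepsilon\in T$. Thus, if
$\varepsilon\notin T$, Lemma~\ref{lem:quiver}(b) applies for some $j$, and
provides a lift with no special element.

For condition (iii), take
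\begin{equation}
F_v=\{P_u[v-1]: u\in Q\},\qquad 1\le v\le m.
\end{equation}
These are pairwise disjoint facets. If $v\le j$, the modules occurring in
$\iota_j(T)$ with shift $v-1$ vanish at $s$, while no $P_u$ does. So
$F_v\cap\iota_j(T)=\emptyset$.

Therefore $\chi_m(\Phi)\ge\chi_m(\Phi')+m$. As $\KG^m(A_1)=K_{m+1}$, induction on
the rank gives:

\begin{proposition}\label{prop:ADE}
If $\Phi$ is simply laced, then $\chi_m(\Phi)\ge mr+1$.
\qed
\end{proposition}

\subsection{The other types}

Assume that $w_0=-1$. The facets $R_m^k(-\Pi)$, for $0\le k<(mh+2)/2$, have $r$
elements each and cover all the $r(mh+2)/2$ vertices. They are therefore pairwise
disjoint, and
\begin{equation}\label{eq:clique}
\chi_m(\Phi)\ge\frac{mh}{2}+1.
\end{equation}

This inequality also holds for all the dihedral types $I_2(h)$. Indeed,
$\Delta^m(\Phi)$ is then a triangle-free $(m+1)$-regular graph on $mh+2$
vertices. An intersecting family of its edges has a common vertex, and so
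contains at most $m+1$ of the $(m+1)(mh+2)/2$ edges.

Thus, \eqref{eq:clique} holds for $B_r$, $F_4$, $H_3$, $H_4$ and $I_2(h)$ with
$h\ge4$, that is, for all the types which are not simply laced. For each of them,
$h\ge2r$. With Proposition~\ref{prop:ADE}, we obtain:

\begin{theorem}\label{th:all}
For every irreducible finite root system $\Phi$ of rank $r$, and every $m\ge1$,
\begin{equation}
\chi_m(\Phi)\ge mr+1.
\end{equation}
\qed
\end{theorem}

\begin{note}{\rm
Irreducibility cannot be dropped. In type $A_1\times\dots\times A_1$, the $m+1$
vertices of one factor form a transversal, whatever the rank.
}
\end{note}

\subsection{Sharpness}

By \eqref{eq:clique}, the inequality of Theorem~\ref{th:all} is strict for $E_7$,
$E_8$, $F_4$, $H_3$, $H_4$, and $I_2(h)$ with $h\ge5$. For the classical types,
we use the polygon models of \cite{FR}.

\subsubsection{Type $B$}

The facets of $\Delta^m(B_r)$ are the centrally symmetric $(m+2)$-angulations of
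a regular $(2mr+2)$-gon, and its vertices are orbits of diagonals under the
half-turn. Every dissection contains an ear, so that the $mr+1$ orbits of ears
form a transversal.

\subsubsection{Type $D$}

Let $r\ge4$ and $p=m(r-1)+1$. The model is drawn in a regular $2p$-gon. A vertex
is either a diameter, taken in one of two flavours, or a centrally symmetric pair
of other diagonals $\{i,i+km+1\}$, with $k\ge1$ and $km+1<p$. Two vertices which
are not both diameters are compatible if and only if they do not cross.

Suppose that a facet contains a pair of diagonals, and choose a shortest one. No
other diagonal of the facet enters the regions that it cuts off. By maximality,
it must be a pair of ears. A facet with no ear thus consists of diameters. One of
them ends at one of the vertices $1,\dots,m$, since otherwise the ear $\{0,m+1\}$
and its opposite could be added. Hence, the $p$ pairs of ears and these $2m$
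flavoured diameters form a transversal, of size $m(r+1)+1$.

For $m=1$, one colour can be saved. Here $p=r$, and two diameters in different
positions are compatible if and only if they have the same flavour \cite{FZ}. By
the previous argument, applied at every vertex, a facet with no ear has a
diameter in every position. It is therefore one of the two sets $C_+$, $C_-$
formed by all the diameters of one flavour. Note also that every facet contains a
diameter, for otherwise one could be added in the central region.

Use one colour for each of $r-1$ pairs of ears. The facets left uncoloured are
$C_+$, $C_-$, and facets containing the last pair of ears. Give the colour $+$ to
those containing a diameter of flavour $+$, and the colour $-$ to the other ones.
Two facets of colour $\pm$, both different from $C_\pm$, share the last pair of
ears, and $C_\pm$ meets every facet of colour $\pm$. This is a proper colouring
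with $r+1$ colours.

Comparing these colourings with Theorem~\ref{th:all}, we can state:

\begin{theorem}
For all $m\ge1$,
\begin{equation}
\chi_m(A_r)=\chi_m(B_r)=mr+1
\qquad\text{and}\qquad
mr+1\le\chi_m(D_r)\le m(r+1)+1.
\end{equation}
Moreover, $\chi_1(D_r)=r+1$. In particular, the Kneser graph of the clusters of
any classical type of rank $r$ has chromatic number $r+1$.
\qed
\end{theorem}

\section{Conclusions and open questions}

\subsection{The remaining types}

We do not know the value of $\chi_m(D_r)$ for $m\ge2$. Removing the leaf at the
end of the long branch shows that $\chi_m(D_{r+1})\ge\chi_m(D_r)+m$. The excess
$\chi_m(D_r)-mr-1$ is thus nondecreasing in $r$ and at most $m$, so that it is
eventually constant.

The exact values in the exceptional types are also left open. Among these, $E_6$
is the only one for which we cannot say whether Theorem~\ref{th:all} is sharp.

\subsection{Hypergraphs}

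One may also ask for the least number of colours such that no $q$ pairwise
disjoint dissections have the same colour. Grouping the ears \eqref{eq:ears} in
sets of $q-1$ shows that $\lceil(m(n-1)+1)/(q-1)\rceil$ colours suffice. Our
recolouring argument is specific to $q=2$, and we have no matching lower bound
for larger $q$.

\section{Appendix: Table}

Figure~\ref{tab} gives, for small $m$ and $n$, three parameters of
$\KG(\DD^{(m)}_n)$: its number of vertices, the upper bound
$\lfloor(mn+2)/2\rfloor$ on the size of its cliques, and its chromatic number.

\begin{figure}[ht]
\begin{equation*}
\begin{array}{|c||c|c|c|c|c|}
\hline
m\backslash n&2&3&4&5&6\\
\hline
1&2,\,2,\,2&5,\,2,\,3&14,\,3,\,4&42,\,3,\,5&132,\,4,\,6\\
\hline
2&3,\,3,\,3&12,\,4,\,5&55,\,5,\,7&273,\,6,\,9&1428,\,7,\,11\\
\hline
3&4,\,4,\,4&22,\,5,\,7&140,\,7,\,10&969,\,8,\,13&7084,\,10,\,16\\
\hline
\end{array}
\end{equation*}
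\caption{\label{tab}Kneser graphs of $(m+2)$-angulations with $n$ cells.}
\end{figure}

\end{document}
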